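\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gal}{\mathop{\rm Gal}\nolimits}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Points on Elliptic Curves over Cyclic Fields of Degree Eight, Ten and Twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct elliptic curves $E/\QQ$ such that $L(E,\chi,1)$ vanishes for
$\gg X^{1/2}$ Dirichlet characters of order $12$ and conductor at most $X$, and we
do the same for the order $8$. This disproves the prediction that the number of
such characters grows like a power of $\log X$. We also give a curve with
infinitely many vanishing twists of order $10$.
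\end{abstract}

\section{Introduction}\label{sec:intro}

An elliptic curve $E$ over $\QQ$ is expected to gain rank in very few cyclic
number fields of a given degree $d\ge 3$. The Birch and Swinnerton-Dyer
conjecture relates this rank growth to the vanishing of $L(E,\chi,1)$ for
characters $\chi$ of order $d$. Let $V_E(d,X)$ be the number of primitive
Dirichlet characters of order $d$ and conductor at most $X$ such that
$L(E,\chi,1)=0$. The problem is to find how fast $V_E(d,X)$ grows with $X$.

In 2004 and 2007, David, Fearnley and Kisilevsky \cite{DFK1,DFK2} proposed an
answer for prime $d$, based on random matrices. The prediction for general $d$ is
stated by Fearnley, Kisilevsky and Kuwata in the introduction of \cite{FKK}. It
depends on the value of Euler's function $\varphi(d)$:
\begin{equation}\label{eq:prediction}
V_E(d,X)\quad
\begin{cases}
\text{grows like $X^{1/2}$ times a power of $\log X$} & \text{if } \varphi(d)=2,\\
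\text{grows like a power of $\log X$} & \text{if } \varphi(d)=4,\\
\text{is bounded} & \text{if } \varphi(d)\ge 6.
\end{cases}
\end{equation}
Mazur and Rubin \cite{MR} later obtained consistent predictions for even
characters from the statistics of modular symbols. Berg, Ryan and Young
\cite{BRY} refined the conjecture for $d=4$ and $d=6$.

The known lower bounds concern the first line of (\ref{eq:prediction}), and they
agree with it. Fearnley, Kisilevsky and Kuwata \cite{FKK} proved that $V_E(3,X)$
is unbounded when $E$ has at least six rational points, and that
$V_E(3,X)\gg X^{1/2}$ for many curves with a point of order $3$. Kisilevsky and
Kuwata \cite{KK} proved that $V_E(6,X)$ is always unbounded, and that
$V_E(6,X)\gg X^{1/2}$ for certain curves. The second line concerns the orders
$5$, $8$, $10$ and $12$. To our knowledge, no curve over $\QQ$ was known to have
infinitely many vanishing twists of any of these orders.

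We show that the second line of (\ref{eq:prediction}) is false for $d=12$ and for
$d=8$.

\begin{theorem}\label{th:12}
Let $E$ be the elliptic curve $y^2=x^3+Ax+B$, where $A$ and $B$ are non-zero
integers. Assume that the conic
\begin{equation}\label{eq:conic12}
4A^3(m^2+r^2)+B^2(n^2+27r^2)=0
\end{equation}
has a rational point $(m:n:r)$. Then $V_E(12,X)\gg X^{1/2}$. If $B>0$, this bound
holds for the even characters alone.
\end{theorem}

The hypothesis is invariant under quadratic twist. It holds whenever $-A$ is a
square, and whenever the discriminant of $E$ is a square. It also holds for the
curves $y^2+y=x^3-x^2$ and $y^2+y=x^3-x$, of conductors $11$ and $37$.

\begin{theorem}\label{th:8}
Let $E$ be the elliptic curve $y^2=x(x^2+ax+b)$, where $a$ and $b$ are integers
and $a(8b-a^2)\ne 0$. Assume that $b(a^2-4b)$ is a norm from $\QQ(\sqrt 2)$. Then
$V_E(8,X)\gg X^{1/2}$. If $a(8b-a^2)<0$, this bound holds for the even characters
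alone.
\end{theorem}

This applies to the curve $y^2+xy+y=x^3-x$ of conductor $14$, and to infinitely
many $j$-invariants. For the remaining composite order we prove a weaker
statement, which confirms the unboundedness in (\ref{eq:prediction}) for one curve.

\begin{theorem}\label{th:10}
Let $E$ be the elliptic curve $y^2=x(x+1)(x+10)$. Then $L(E,\chi,1)=0$ for
infinitely many even primitive characters $\chi$ of order $10$.
\end{theorem}

The three theorems are unconditional. Every vanishing is explained by an explicit
point of infinite order, which adds at least $4$ to the rank over the
corresponding cyclic field.

We find these points by cutting $E$ with lines. A rational line meets $E$ in
three points, and these are defined over a cyclic field when the discriminant of
the intersection is a square. Families of lines with this property were used in
\cite{FKK} for cubic twists, and by Couveignes and Kammerer \cite{CK} to
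parameterize cubics by radicals. Pairs of conjugate lines were used in \cite{KK}
for sextic twists. Here we take four conjugate horizontal lines, defined over a
cyclic quartic field. They meet $E$ in twelve points. Making the quartic field
cyclic is one quadratic condition, and making the cubic discriminant a square is
another. The two conditions together still define a curve of genus zero, namely
the conic (\ref{eq:conic12}).

Section~\ref{sec:quartic} recalls the description of cyclic quartic fields, and
Section~\ref{sec:primitive} explains how a point forces a central value to
vanish. We construct the points of degree $12$ in Section~\ref{sec:12}. Vertical
lines give points of degree $8$ in Section~\ref{sec:8}. In both cases the
conductor is governed by a binary quartic form. We count the resulting characters
in Section~\ref{sec:count} with a theorem of Stewart and Top, as is done in
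\cite{FKK,KK}. The order $10$ requires a genus one curve in place of the conic,
and is treated in Section~\ref{sec:10}. We return to the heuristic of Mazur and
Rubin in Section~\ref{sec:heur}.

We write $\Phi_d$ for the $d$-th cyclotomic polynomial. Implied constants depend
on $E$, and lower bounds hold for $X$ large enough.

\section{Cyclic quartic fields}\label{sec:quartic}

In this section we recall a classical family of cyclic quartic fields, in the form
that we need. We control ramification with the following remark.

\begin{quote}
($*$) Let $\alpha$ and $\alpha'$ be non-zero elements of a number field, both
integral at a prime $\mathfrak l$. If $\alpha+\alpha'$ is a unit at $\mathfrak l$
and $\alpha\alpha'$ has even valuation, then $\alpha$ and $\alpha'$ both have even
valuation.
\end{quote}
Indeed one of the two must be a unit.

Let $m$ and $r$ be integers such that
\[q=m^2+r^2\]
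is not a square. In particular $mr\ne 0$. Let $e$ be a non-zero integer. We define
$\theta$ and $\theta'$ by
\begin{equation}\label{eq:theta}
\theta^2=e\left(1+\frac{r}{\sqrt q}\right),\qquad
\theta'=\frac{em}{\theta\sqrt q}.
\end{equation}

\begin{lemma}\label{lem:quartic}
The field $\QQ(\theta)$ is cyclic of degree $4$ and contains $\sqrt q$. Its Galois
group has a generator $\sigma$ such that
\[\sigma\theta=\theta',\qquad \sigma\theta'=-\theta,\qquad \sigma\sqrt q=-\sqrt q.\]
This field is unramified at the primes not dividing $2eq$. It is real if $e>0$.
\end{lemma}

The norm of $\theta^2$ from $\QQ(\sqrt q)$ to $\QQ$ is $e^2m^2/q$, which is not a
square. So $\theta$ has degree $4$. We have $\theta'^2=e(1-r/\sqrt q)$, so $\theta'$
is a conjugate of $\theta$, and it lies in $\QQ(\theta)$. The automorphism $\sigma$
sending $\theta$ to $\theta'$ changes the sign of $\sqrt q$. Therefore
$\sigma\theta'=-em/(\theta'\sqrt q)=-\theta$, and $\sigma$ has order $4$.

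The elements $\theta^2$ and $\theta'^2$ have sum $2e$ and product $e^2m^2/q$. By
($*$) they have even valuation at every prime of $\QQ(\sqrt q)$ not dividing $2eq$.
This gives the assertion on ramification. The last assertion follows from
$|r|<\sqrt q$.\eop

\section{Primitive points}\label{sec:primitive}

Let $K/\QQ$ be a cyclic extension of degree $d$, and let $\sigma$ be a generator of
its Galois group. We say that a point $P\in E(K)$ is {\it primitive} if it has
infinite order and $\Phi_d(\sigma)P=0$.

Such a point generates in $E(K)\otimes\QQ$ a Galois module isomorphic to
$\QQ(\zeta_d)$. Hence the rank of $E(K)$ exceeds by at least $\varphi(d)$ the rank
of the subgroup generated by the points over the proper subfields of $K$. Moreover
every faithful character of $\Gal(K/\QQ)$ occurs in $E(K)\otimes\mathbb C$.

Since $E$ is modular \cite{BCDT}, a theorem of Kato \cite[Corollary 14.3]{Kato}
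applies. It states that if $K/\QQ$ is finite abelian, $\chi$ is a character of
$\Gal(K/\QQ)$ and $L(E,\chi,1)\ne0$, then the $\chi$-part of $E(K)$ is finite. We
deduce the following lemma.

\begin{lemma}\label{lem:kato}
If $E(K)$ contains a primitive point, then $L(E,\chi,1)=0$ for the $\varphi(d)$
primitive Dirichlet characters of order $d$ attached to $K$. These characters are
even if $K$ is real.
\end{lemma}

We also need a way to recognize points of infinite order.

\begin{lemma}\label{lem:torsion}
Let $E$ be given by a Weierstrass equation with integer coefficients, and let $K$
be a number field of degree at most $12$. If $P=(x,y)\in E(K)$ and $x$ has negative
valuation at a prime above some $p>13$, then $P$ has infinite order.
\end{lemma}

The ramification index of this prime is at most $12$, hence less than $p-1$. Under
this condition the non-zero torsion points have integral coordinates, by
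\cite[Theorem VII.3.4]{Sil}.\eop

\section{Intersecting a cubic with horizontal lines}\label{sec:12}

In this section $E$ is the curve $y^2=x^3+Ax+B$ of Theorem~\ref{th:12}. Let
$(m,n,r)$ be an integer solution of (\ref{eq:conic12}) and set $q=m^2+r^2$. We
assume that there is a prime $p>13$, not dividing $B$, which divides $q$ exactly
once. Then $q$ is not a square. Also $p$ does not divide $r$, for otherwise it would
divide $m$, and $p^2$ would divide $q$.

Let $\theta$ be given by (\ref{eq:theta}) with $e=B$. The line $y=\theta$ meets $E$ at
the points whose abscissa satisfies
\[x^3+Ax=\frac{Br}{\sqrt q}.\]
We set $x=w/\sqrt q$. The equation becomes
\begin{equation}\label{eq:cubic}
w^3+Aq\,w-Brq=0,
\end{equation}
and now has integer coefficients. It is Eisenstein at $p$. By
(\ref{eq:conic12}), its discriminant is
\[q^2(-4A^3q-27B^2r^2)=(Bnq)^2.\]
So a root $w$ of (\ref{eq:cubic}) generates a cyclic cubic field. If a prime $\ell$
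ramifies in this field then it is totally ramified, so the left side of
(\ref{eq:cubic}) is the cube of a linear polynomial modulo $\ell$. As there is no
term in $w^2$, this forces $\ell$ to divide $3Aq$.

\begin{lemma}\label{lem:12}
The field $K=\QQ(w,\theta)$ is cyclic of degree $12$. It contains $\sqrt q$, it is
unramified at the primes not dividing $6ABq$, and it is real if $B>0$. The point
\[P=\left(\frac{w}{\sqrt q},\ \theta\right)\]
is a primitive point of $E(K)$.
\end{lemma}

The field $K$ is the compositum of a cyclic cubic field and of the cyclic quartic
field of Lemma~\ref{lem:quartic}. This proves the assertions about $K$.

Let $\sigma$ generate $\Gal(K/\QQ)$. The element $\sigma^6$ fixes $w$ and $\sqrt q$
and changes the sign of $\theta$. So $\sigma^6P=-P$. The element $\sigma^4$ fixes
$\theta$ and $\sqrt q$ and permutes the three roots of (\ref{eq:cubic}) cyclically.
So $P$, $\sigma^4P$ and $\sigma^8P$ are the three points of $E$ on the line
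$y=\theta$. Their sum is zero, and
\[\Phi_{12}(\sigma)P=(1+\sigma^4-\sigma^2)P=(1+\sigma^4+\sigma^8)P=0.\]
Finally, normalize a valuation above $p$ so that $p$ has valuation $1$. Then $w$ has
valuation $1/3$ and $w/\sqrt q$ has valuation $-1/6$. So $P$ has infinite order by
Lemma~\ref{lem:torsion}.\eop

\paragraph{Examples}
The conic (\ref{eq:conic12}) can be written
\[(Bn)^2+A(2Am)^2+(4A^3+27B^2)r^2=0.\]
So it is smooth, and it has a rational point if $-A$ or $-(4A^3+27B^2)$ is a square.

The curve $y^2+y=x^3-x^2$ has a model with $(A,B)=(-432,8208)$. Its conic contains
the point $(171:108:76)$.

The curve $y^2+y=x^3-x$ has a model with $(A,B)=(-16,16)$. Its conic is
$n^2=64m^2+37r^2$. The solution $(m,n,r)=(9,76,4)$ gives $q=97$ and the point
\[P=\left(\frac{4z}{\sqrt{97}},\ 4\sqrt{1+\frac{4}{\sqrt{97}}}\,\right),
\qquad z^3-97z-97=0.\]
The cubic has discriminant $(19\cdot 97)^2$, and $97+4\sqrt{97}$ is congruent to $1$
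modulo $4$. So $K$ is unramified at $3$ and $2$, and it is the subfield of degree $12$
of $\QQ(\zeta_{97})$. The twists of this curve by the four characters of order $12$
modulo $97$ therefore vanish at $s=1$.

\section{Intersecting a cubic with vertical lines}\label{sec:8}

In this section $E$ is the curve $y^2=x(x^2+ax+b)$ of Theorem~\ref{th:8}. We set
$c=8b-a^2$ and consider the conic
\begin{equation}\label{eq:conic8}
c^2(m^2+r^2)=a^4r^2+2n^2.
\end{equation}
It can be written $(cm)^2-2n^2=16b(a^2-4b)r^2$. So it is smooth, and the norm
hypothesis says that it has a rational point.

Let $(m,n,r)$ be an integer solution of (\ref{eq:conic8}) and set $q=m^2+r^2$. We
assume that there is a prime $p>13$, not dividing $a$, which divides $q$ exactly
once. As before, $q$ is not a square and $p$ does not divide $r$. In particular
$n\ne0$.

We apply Lemma~\ref{lem:quartic} with $e=2$, and set $C=\theta/2$ and $S=\theta'/2$.
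The field $K_4=\QQ(C)$ is real and cyclic of degree $4$, and
\[C^2+S^2=1,\qquad 2C^2-1=\frac r{\sqrt q},\qquad 2CS=\frac m{\sqrt q},
\qquad \sigma C=S,\qquad \sigma S=-C.\]
We intersect $E$ with the vertical line $x=a(C-1)/2$. On this line
\[x^2+ax+b=\frac v8,\qquad\text{where}\quad v=c+\frac{a^2r}{\sqrt q}.\]
So the two affine intersection points have ordinates $\pm\eta/4$, where
\[\eta^2=a(C-1)v.\]

\begin{lemma}\label{lem:8}
The field $K=K_4(\eta)$ is cyclic of degree $8$. It contains $\sqrt q$, it is
unramified at the primes not dividing $2acq$, and it is real if $ac<0$. The point
\[P=\left(\frac{a(C-1)}2,\ \frac\eta4\right)\]
is a primitive point of $E(K)$.
\end{lemma}

Equation~(\ref{eq:conic8}) gives $v\cdot\sigma v=2n^2/q$. We also have
$2(1-C)(1-S)=(1-C-S)^2$. Therefore
\[\eta^2\cdot\sigma(\eta^2)=\gamma^2,\qquad\text{where}\quad
\gamma=\frac{an(1-C-S)}{\sqrt q}\in K_4.\]
The element
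\[N=\gamma\cdot\sigma^2\gamma=\frac{a^2n^2\,(1-(C+S)^2)}{q}=-\frac{a^2n^2m}{q\sqrt q}\]
is non-zero and satisfies $\sigma N=-N$.

Now extend $\sigma$ to an automorphism of $\bar\QQ$. We have
$\sigma\eta=\pm\gamma/\eta$, so $K$ is stable under $\sigma$. Whatever the sign is, we
find
\[\sigma^2\eta=\frac{\sigma\gamma}{\gamma}\,\eta,\qquad
\sigma^4\eta=\frac{\sigma N}{N}\,\eta=-\eta.\]
Since $\sigma^4$ fixes $K_4$, the element $\eta$ is not in $K_4$. So $K$ has degree $8$,
and $\sigma$ induces on it an automorphism of order $8$. Thus $K$ is cyclic, and
$\Phi_8(\sigma)P=P+\sigma^4P=0$.

Let $\mathfrak l$ be a prime of $K_4$ not dividing $2acq$. The elements $1-C$ and $1+C$
have sum $2$ and product $S^2$. The elements $v$ and $\sigma v$ have sum $2c$ and
product $2n^2/q$. All four are integral at $\mathfrak l$. By ($*$), $\eta^2$ has even
valuation at $\mathfrak l$. So $K/K_4$ is unramified there, and so is $K_4/\QQ$ by
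Lemma~\ref{lem:quartic}.

The same sum and product show that $v$ has the sign of $c$. As $C<1$, the number
$\eta^2$ is positive when $ac<0$. Finally $2C^2-1=r/\sqrt q$ has negative valuation
above $p$. So has the abscissa of $P$, and Lemma~\ref{lem:torsion} applies.\eop

\paragraph{Examples}
The curve $y^2+xy+y=x^3-x$ has a model with $(a,b)=(-11,32)$. Here $c=135$ and
$b(a^2-4b)=-224=8^2-2\cdot12^2$. We may also take $a=b=t^2+4$ for any integer
$t\ge3$, since $b(a^2-4b)$ is then a square. This gives infinitely many
$j$-invariants. In all these examples $ac<0$.

\section{Counting characters}\label{sec:count}

We now prove Theorems~\ref{th:12} and~\ref{th:8}. We use the following special case
of a theorem of Stewart and Top \cite[Theorem 1]{ST}.

\begin{quote}
Let $F(s,t)$ be a binary quartic form with integer coefficients and non-zero
discriminant. Restrict $(s,t)$ to a fixed congruence class, possibly all of $\ZZ^2$.
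Let $k$ be the largest positive integer whose square divides all the values
$F(s,t)$. Then there are $\gg_F X^{1/2}$ squarefree integers $D$ with $|D|\le X$ such
that $Dk^2$ is one of these values.
\end{quote}

In the situation of Theorem~\ref{th:12} we set $d=12$ and $M=6AB$, and we consider the
conic (\ref{eq:conic12}). In the situation of Theorem~\ref{th:8} we set $d=8$ and
$M=2ac$, and we consider the conic (\ref{eq:conic8}). In both cases the conic is
smooth and has a rational point. So there are three binary quadratic forms $m(s,t)$,
$n(s,t)$, $r(s,t)$, with integer coefficients, which define an isomorphism from $\PP^1$
onto it. We set
\[F(s,t)=m(s,t)^2+r(s,t)^2.\]

The zeros of $F$ correspond to the points of the conic where $m^2+r^2=0$. At such a
point $r\ne0$, and $n^2=-27r^2$ in the first case, $2n^2=-a^4r^2$ in the second. There
are four distinct such points, so the discriminant of $F$ is not zero. We obtain
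$\gg X^{1/2}$ squarefree integers $D$ with $0<D\le X$, and for each of them an integer
solution $(m,n,r)$ with $q=Dk^2$.

We discard the finitely many $D$ whose prime factors are all at most $13$ or divide
$kM$. For every other $D$ there is a prime $p>13$, not dividing $M$, which divides $q$
exactly once. Lemma~\ref{lem:12} or Lemma~\ref{lem:8} then gives a cyclic field $K_D$ of
degree $d$ and a primitive point in $E(K_D)$. The only quadratic subfield of $K_D$ is
$\QQ(\sqrt D)$, so these fields are pairwise distinct.

The field $K_D$ is unramified at the primes not dividing $kMD$. In the conductor of a
Dirichlet character of order dividing $24$, the exponent of $2$ is at most $5$, that of
$3$ is at most $2$, and all the others are at most $1$. So the conductor of $K_D$ is at
most $288\,k|M|D$. By Lemma~\ref{lem:kato} we get
\[V_E(d,\,288\,k|M|X)\gg X^{1/2}.\]
Under the sign conditions of the theorems the fields $K_D$ are real, so the characters
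are even.\eop

\paragraph{Local behaviour}
Every prime $p>13$ dividing $D$ and not dividing $kM$ is totally ramified in $K_D$.
Indeed it ramifies in the quadratic subfield, and also in the cubic subfield when
$d=12$. So, away from a fixed finite set of primes, all the ramified local components of
our characters have order exactly $d$.

The phenomenon does not depend on ramification at the bad primes of $E$ either. For the
curve of conductor $37$ we can take
\[(m,n,r)=\bigl(t^2-37s^2,\ 8(t^2+37s^2),\ 16st\bigr)\]
with $(s,t)\equiv(0,1)$ modulo $37$. Then $37$ does not divide $Mq$. We obtain
$\gg X^{1/2}$ vanishing twists by even characters of order $12$ whose conductor is prime
to $37$.

\section{Characters of order ten}\label{sec:10}

In this section $E$ is the curve $y^2=x(x+1)(x+10)$, and we prove
Theorem~\ref{th:10}. We start from an isogeny of degree $5$ and from a genus two curve
of the kind that Mestre \cite{Mestre} attaches to such an isogeny. We choose the
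parameters so that this genus two curve maps onto $E$, and so that the isogeny has
infinitely many irreducible fibers above rational points. All the formulae can be
checked by direct expansion.

\subsection{An isogeny of degree five}

Let $\kappa=169/147$. As $\kappa(\kappa^2-11\kappa-1)\ne0$, the projective cubic $\Gamma$
with affine equation
\[(u+1)(v+1)(u+v+1)=\kappa uv\]
is smooth. We take $(0,-1)$ for its origin. The Lyness map $\rho(u,v)=(v,(v+1)/u)$ is an
automorphism of order $5$ of $\Gamma$. So it is the translation by a rational point $T_5$
of order $5$. The functions $u_i=u\circ\rho^i$, for $i$ modulo $5$, are
\[u,\qquad v,\qquad \frac{v+1}u,\qquad \frac{u+v+1}{uv},\qquad \frac{u+1}v.\]
Let $h$ be their fourth elementary symmetric function, and let
$\delta=\prod_i(u_i-u_{i+1})$. On $\Gamma$ we have
\begin{equation}\label{eq:brumer}
\prod_i(T-u_i)=G(T)+h\,T(T+1)^2,\qquad \delta^2=R(h),
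\end{equation}
where
\begin{align*}
G(T)&=T^5+(3-\kappa)T^4+(3-\kappa)T^3-(\kappa^2-\kappa-1)T^2-\kappa,\\
R(h)&=-4h^3+(\kappa^2-30\kappa+1)h^2+2\kappa(3\kappa+1)(4\kappa-7)h\\
&\qquad-\kappa(4\kappa^4-4\kappa^3-40\kappa^2+91\kappa-4).
\end{align*}
Up to the sign of $T$, this is Brumer's quintic and its quadratic resolvent, see
\cite{KRS}.

We have $h=-G(u)/(u(u+1)^2)$, with $G(0)=-\kappa$ and $G(-1)=-\kappa^2$. So $h$ has degree
$10$ on $\Gamma$, and degree $2$ on the quotient $Y=\Gamma/\langle\rho\rangle$. Hence $Y$
is the elliptic curve $\delta^2=R(h)$, with origin at infinity, and the quotient map
$\phi:\Gamma\to Y$ is an isogeny with kernel $\langle T_5\rangle$.

Put $h_1=\kappa^2-8\kappa$. Then
\[R(h_1)=(\kappa^2-11\kappa-1)^2\,\kappa(4-3\kappa),\qquad
\kappa(4-3\kappa)=(39/49)^2.\]
So there is a point $Q\in Y(\QQ)$ with $h(Q)=h_1$.

\begin{lemma}\label{lem:Q}
The point $Q$ has infinite order. A point $\tilde Q\in\phi^{-1}(Q)$ generates a cyclic
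field $K_5$ of degree $5$.
\end{lemma}

Modulo $5$ we have $\kappa\equiv2$, and $Y$ reduces to the smooth curve
$\delta^2=h^3+3h$, which has $10$ points over $\FF_5$. The reductions of $Q$, $2Q$ and
$4Q$ have abscissae $3$, $4$ and $1$. So the reduction of $Q$ has order $10$. If $Q$ had
finite order, then $Y$ would have a rational point of order $2$, and $R$ would have a
rational root. But modulo $19$ we have $\kappa\equiv8$ and
$R(h)\equiv-4h^3-4h^2+6h-3$, and this polynomial has no root in $\FF_{19}$.

Modulo $2$ we have $\kappa\equiv h_1\equiv1$, and $G(T)+h_1T(T+1)^2$ reduces to the
irreducible polynomial $T^5+T^3+T^2+T+1$. So $u(\tilde Q)$ has degree $5$. Since the
fiber of $\phi$ is a torsor under the constant group $\langle T_5\rangle$, the field
$K_5$ is cyclic of degree $5$.\eop

Let $\sigma$ be the generator of $\Gal(K_5/\QQ)$ such that
$\sigma\tilde Q=\tilde Q+T_5$. For every $n\equiv1$ modulo $5$ we have
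\begin{equation}\label{eq:sigma}
\sigma(n\tilde Q)=\rho(n\tilde Q).
\end{equation}

\subsection{A double cover mapping onto $E$}

We set
\[f_1(u)=49u^2+114u+91,\qquad f_2(u)=126u^2+48u+91,\qquad h_0=-\frac{30485}{43218},\]
and we check that
\begin{equation}\label{eq:factor}
(7u-6)f_1(u)f_2(u)=2\cdot147^2\,\bigl(G(u)+h_0\,u(u+1)^2\bigr).
\end{equation}
On $\Gamma$ the right side equals $2\cdot147^2(h_0-h)\,u(u+1)^2$. The left side has five
distinct roots. So $\delta$ does not vanish where $h=h_0$, that is $R(h_0)\ne0$.
Therefore $h-h_0$ has simple zeros on $Y$ and on $\Gamma$. Let $Z$ be the smooth,
geometrically irreducible double cover of $\Gamma$ defined by
\[s^2=2002\,(h_0-h).\]
We extend $\rho$ to $Z$ by letting it fix $s$.

The function
\[x(u)=\frac{91(2u+3)^2}{11u(7u-6)}\]
satisfies
\[x+1=\frac{9f_1(u)}{11u(7u-6)},\qquad x+10=\frac{9f_2(u)}{11u(7u-6)}.\]
Together with (\ref{eq:factor}), this shows that
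\[\pi=\left(x(u),\ \frac{1323\,(2u+3)(u+1)\,s}{121\,u(7u-6)^2}\right)\]
defines a morphism $\pi:Z\to E$ over $\QQ$.

\begin{lemma}\label{lem:psi}
The morphism $\psi=\pi-\pi\circ\rho$ from $Z$ to $E$ is not constant.
\end{lemma}

Assume it is constant. Summing over the powers of $\rho$ gives $5\psi=0$. Changing the
sign of $s$ gives $\psi=-\psi$. So $\psi=0$, and $x(u)=x(v)$ on $\Gamma$. But at the point
$(0,-1)$ the function $x(u)$ has a pole, whereas $x(v)=7/11$.\eop

\subsection{Specializing}

By Lemma~\ref{lem:Q}, the points $nQ$ with $n\equiv6$ modulo $10$ are dense in the
identity component of $Y(\RR)$. On this component $h$ takes arbitrarily large negative
values. So the set $\mathcal N$ of integers $n\equiv6$ modulo $10$ such that $h(nQ)<h_0$ is
infinite. For $n\in\mathcal N$ we set $s_n=\sqrt{2002(h_0-h(nQ))}$, a positive real number,
and we denote by $z_n$ the point $(n\tilde Q,s_n)$ of $Z$. These points are pairwise
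distinct.

For every non-zero integer $D$, the curve
\[\delta^2=R(h),\qquad Ds^2=2002(h_0-h)\]
is a double cover of $Y$ branched at two points. It has genus $2$, so it has finitely many
rational points by Faltings' theorem \cite{Faltings}. Hence each class of $\QQ^*/\QQ^{*2}$
contains $s_n^2$ for finitely many $n$ only. After removing finitely many $n$, the fields
$K_5(s_n)$ are therefore real and cyclic of degree $10$, and infinitely many of them are
distinct.

Let $\tau$ be the generator of $\Gal(K_5(s_n)/\QQ)$ which restricts to $\sigma$ and changes
the sign of $s_n$. By (\ref{eq:sigma}) we have $\tau\pi(z_n)=-\pi(\rho z_n)$ and
$\tau^5\pi(z_n)=-\pi(z_n)$. So $\psi(z_n)=(1+\tau)\pi(z_n)$, and
\[\Phi_{10}(\tau)\psi(z_n)=(1+\tau^5)\pi(z_n)=0.\]
By Northcott's theorem, $E$ has finitely many torsion points of degree at most $10$. By
Lemma~\ref{lem:psi}, the fibers of $\psi$ are finite. So $\psi(z_n)$ is a primitive point
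for all but finitely many $n\in\mathcal N$. Theorem~\ref{th:10} now follows from
Lemma~\ref{lem:kato}.\eop

\section{Comparing with the heuristics}\label{sec:heur}

Theorems~\ref{th:12} and~\ref{th:8} contradict (\ref{eq:prediction}) directly. We now compare
them with the heuristic of Mazur and Rubin \cite{MR}, which is stated for semistable curves
and even characters. Let $F_d(f)$ be the number of even primitive characters of order $d$ and
conductor $f$. The heuristic says that the number of those with $f\le X$ and $L(E,\chi,1)=0$
should be at most
\begin{equation}\label{eq:MR}
\sum_{f\le X}F_d(f)\left(B_E^2\,
\frac{d\,f^{2\alpha_d}}{\varphi(f)\,(\log f)^{1-2\beta_d}}\right)^{\varphi(d)/4}.
\end{equation}
Here $B_E$, $\alpha_d$ and $\beta_d$ are constants, and the numerical data in \cite{MR} suggest
that $\alpha_d=0$.

For fixed $d$ we have $F_d(f)\ll_\epsilon f^\epsilon$. So when $\varphi(d)=4$ and
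$\alpha_d\ge0$, the sum (\ref{eq:MR}) is $O_\epsilon(X^{2\alpha_d+\epsilon})$. Our curves of
conductors $11$, $37$ and $14$ are semistable, and the characters we found for them are even.
The bound (\ref{eq:MR}) therefore fails for every $\alpha_{12}<1/4$ on the first two curves,
and for every $\alpha_8<1/4$ on the third.

Mazur and Rubin conjecture that a given curve has only finitely many vanishing twists by even
characters whose order $d$ satisfies $\varphi(d)>4$. Our results do not decide this conjecture.
They show that none of the orders $8$, $10$ and $12$ can be added to it. They also leave open
the order $5$, the only other one with $\varphi(d)=4$.

\end{document}
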